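\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\renewcommand{\theta}{\vartheta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Completing Ramanujan's tenth order identities]{Completing Ramanujan's list of product identities for the tenth order mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Four identities of Ramanujan evaluate combinations of the tenth order mock theta functions, twisted by cube roots of unity, as products. We find further identities, with roots of unity of order $8$, $9$, $12$ and $13$, and then prove a converse. After a change of variable, every irreducible product identity for these functions lies in a space of dimension $48$, spanned by the modular transforms of five explicit identities. In particular, there are essentially only finitely many.
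\end{abstract}
\maketitle

\section{Introduction and statement of results}
Ramanujan introduced the mock theta functions in 1920. The four of order ten came to light only with his lost notebook \cite{Ram}. With $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$, they are
\begin{align*}
\phi(q)&=\sum_{n\ge0}\frac{q^{n(n+1)/2}}{(q;q^2)_{n+1}},&
\psi(q)&=\sum_{n\ge0}\frac{q^{(n+1)(n+2)/2}}{(q;q^2)_{n+1}},\\
X(q)&=\sum_{n\ge0}\frac{(-1)^nq^{n^2}}{(-q;q)_{2n}},&
\chi(q)&=\sum_{n\ge0}\frac{(-1)^nq^{(n+1)^2}}{(-q;q)_{2n+1}}.
\end{align*}
We write $\phi_k,\psi_k,X_k,\chi_k$ for their coefficients. Six of Ramanujan's eight identities for them say that a sum of three terms is a single product. With $\omega$ a primitive cube root of unity, the first is
\[
q^{2}\phi(q^9)-\frac{\psi(\omega q)-\psi(\omega^2q)}{\omega-\omega^2}
=-q\,\frac{\sum_{n\in\Z}(-1)^nq^{n^2}}{\sum_{n\in\Z}(-1)^nq^{3n^2}}\,
\frac{\sum_{n\in\Z}(-1)^nq^{3n(5n+3)/2}}{(q^3;q^6)_\infty},
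\]
and the next three have the same shape. Choi \cite{Choi1,Choi2,Choi3} proved the six identities. The main theorem of Zwegers \cite{Zw} is an equivalent form of the first four, and Mortenson \cite{Mo1} derived all six from properties of Appell functions. Analogues have since been found for other mock theta functions and for Appell functions, see \cite{Mo2,MU,AM}. Here we ask which identities of this kind hold for the tenth order functions themselves, when arbitrary roots of unity and any number of terms are allowed.

Let $e(x)=e^{2\pi ix}$, $q^x=e(x\tau)$ and $\eta_k=\eta(k\tau)$. Put
\begin{gather*}
\theta_0(\tau)=\sum_{n\in\Z}(-1)^nq^{n^2}=\frac{\eta_1^2}{\eta_2},\qquad
\theta_1(\tau)=\frac12\sum_{n\ \mathrm{odd}}q^{n^2/8}=\frac{\eta_2^2}{\eta_1},\\
\Theta_0(\tau)=\sum_{x,y,z\in\Z}(-1)^xq^{Q(x,y,z)/13},\qquad
\Theta_1(\tau)=\sum_{x,y\ \mathrm{odd},\ z\ \mathrm{even}}q^{Q(x,y,z)/104},
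\end{gather*}
where $Q=5x^2+6y^2+8z^2+4xy+2xz+6yz$. The identities come in pairs, so we use the vectors
\begin{gather*}
A=\bigl(q^{1/5}\phi(q),\,q^{-1/5}\psi(q)\bigr),\qquad
B=\bigl(q^{-9/40}\chi(q),\,q^{-1/40}X(q)\bigr),\\
R=(R_1,R_2)=\Bigl(\sum_{n\in\Z}(-1)^nq^{(10n+1)^2/40},\ \sum_{n\in\Z}(-1)^nq^{(10n+3)^2/40}\Bigr),
\end{gather*}
and the operation $(u,v)^*=(v,-u)$. The components of $R/\eta$ are the normalized Rogers--Ramanujan functions.

\begin{definition}
Write $F\in\{A,A^*,B,B^*\}$ as $\sum_nf(n)q^{n/D}$, with $D=5$ for $A,A^*$ and $D=40$ for $B,B^*$. Let $F[\mu]=\sum_n\mu(n)f(n)q^{n/D}$, where a condition on $n$ stands for its indicator function. For $p=3,13$ put
\[
Z_pF=F[\,p\mid n\,](\tau/p)-F^*(p\tau),\qquad
W_pF=F\bigl[1-\leg{-n}{p}\bigr](\tau/p)-F^*(p\tau),
\]
and put
\[
W_9F=F[\,3\mid n\,](\tau/9)-F^*\bigl[\leg{-n}{3}\bigr](\tau)+F(9\tau).
\]
\end{definition}

\begin{theorem}\label{thm1}
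We have
\begin{gather}
W_3A=\frac{2\theta_1(\tau/3)}{\theta_0(\tau)}R(\tau),\qquad
W_3B=-\frac{\theta_0(\tau/3)}{\theta_1(\tau)}R(2\tau),\label{i3}\\
W_9A=\frac{2\eta_1^2}{\theta_0(\tau/3)\theta_0(3\tau)}R(2\tau),\qquad
W_9B^*=\frac{\eta_2^2}{\theta_1(\tau/3)\theta_1(3\tau)}R(\tau),\label{i9}\\
W_{13}A=\frac{2\Theta_1(\tau)}{\theta_0(\tau)^3}R(\tau),\qquad
W_{13}B=-\frac{\Theta_0(\tau)}{\theta_1(\tau)^3}R(2\tau),\label{i13}\\
A[n\equiv1,2\bmod4](\tau)=\frac{\theta_0(\tau+\frac12)}{\theta_0(4\tau)}R(8\tau),\label{i4}\\
A[n\equiv3\bmod8](\tau/8)=\frac{2\eta_2^6}{\eta_1^6}R(\tau),\label{i8}\\
A^*\bigl[(-1)^{n(n+1)/2}-\leg{-n}{3}\bigr](\tau)+A(9\tau)
=\frac{2\eta_2^2\eta_6^2\eta_8\eta_{24}}{\eta_3^2\eta_4^3\eta_{12}}R(2\tau).\label{i12}
\end{gather}
\end{theorem}

Equation \eqref{i3} is equivalent to the theorem of \cite{Zw}, and \eqref{i4} comes from modular transforms of Ramanujan's sixth identity. The others appear to be new. For example, with $J_k=(q^k;q^k)_\infty$, the first component of \eqref{i12} reads
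\begin{multline*}
q^2\phi(q^9)+\frac{\psi(iq)}{1+i}+\frac{\psi(-iq)}{1-i}
-\frac{\omega\psi(\omega q)-\omega^2\psi(\omega^2q)}{\omega-\omega^2}\\
=2q\,\frac{J_2^2J_6^2J_8J_{24}}{J_3^2J_4^3J_{12}}\sum_{n\in\Z}(-1)^nq^{5n^2+n},
\end{multline*}
and \eqref{i13} implies
\[
\frac{\sum_{k\ge0}\psi_{13k+4}q^k}{\sum_{k\ge0}\phi_{13k+1}q^k}
=\cfrac{1}{1+\cfrac{q}{1+\cfrac{q^2}{1+\cdots}}}\ .
\]

One might hope that these are the first members of an infinite family. Our main result shows that they are not, and that the list is complete.

\begin{definition}
A \emph{combination} is a finite sum $G=\sum_ic_iF_i(\alpha_i\tau+\beta_i)$, where $F_i$ is a component of $A$ or $B$, $c_i\in\C^\times$, $\alpha_i\in\Q_{>0}$ and $\beta_i\in\Q$. We call it
\begin{itemize}
\item \emph{modular} if it is a weakly holomorphic modular form of weight $1/2$ on a congruence subgroup;
\item a \emph{product} if it is modular and has no zeros in the upper half plane $\HH$;
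\item \emph{irreducible} if no nonempty proper subsum is modular;
\item \emph{prime to $5$} if the $\alpha_i$ are $5$-adic units, the $\beta_i$ are $5$-adic integers, and all exponents of $q$ in its terms are congruent modulo $\Z_5$.
\end{itemize}
We let $\G$ be the span of the functions $g(\gamma\tau)$, with $\gamma\in\SL_2(\Z)$ and $g$ one of
\[
g_3=\frac{\theta_1(\frac\tau3)}{\theta_0(\tau)},\quad
g_4=\frac{\theta_0(\frac{\tau+4}8)}{\theta_0(\frac\tau2)},\quad
g_8=\frac{\eta_2^6}{\eta_1^6},\quad
g_{12}=\frac{\eta_1^2\eta_3^2\eta_4\eta_{12}}{\eta_{3/2}^2\eta_2^3\eta_6},\quad
g_{13}=\frac{\Theta_1}{\theta_0^3}.
\]
\end{definition}

This notion of product covers every normalized single quotient of theta functions of weight $1/2$. Every modular combination is a sum of irreducible modular ones. The five functions $g$ are factors from Theorem \ref{thm1}, rescaled so that $R$ has argument $\tau$.

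\begin{theorem}\label{thm2}
\textup{(i)} Let $g$ be a modular function of level prime to $5$. Then $gR_1$ is a combination if and only if $g\in\G$. The space $\G$ has dimension $48$.

\textup{(ii)} Let $G$ be a combination that is irreducible or prime to $5$. If $G$ is a product, then a substitution $\tau\mapsto a\tau+b$, with $a\in\Q_{>0}$ and $b\in\Q$, turns it into $gR_1$ or $gR_2$ with $g\in\G$. Up to such substitutions and constant factors, only finitely many products arise.
\end{theorem}

We do not list the elements of $\G$ without zeros, and (ii) says nothing about sums that are neither irreducible nor prime to $5$. For Ramanujan's own shape of identity no hypothesis is needed.

\begin{corollary}\label{cor}
Let $p$ be an odd prime, and let $F,F'$ both be components of $A$, or both of $B$. If
\[
c\,F'(p\tau)+\sum_{j=0}^{p-1}c_jF\Bigl(\frac{\tau+j}p\Bigr)
\]
is a product for some $c,c_j\in\C$, then $p=3$.
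\end{corollary}

The proofs use non-holomorphic completions, as suggested in the introduction of \cite{Zw}. Removing the non-holomorphic part by sieving is familiar from Bringmann and Ono \cite{BO}, and proving mock theta identities by the vanishing of a vector-valued form from Andersen \cite{An}. The idea behind Theorem \ref{thm2} is that a product has twelve conjugates in a two-dimensional space, none of which has a zero. Schwarz's lemma then forces $R$ to appear, and this leaves little room for poles.

Section 2 sets up the modular framework. Sections 3, 4 and 5 contain the proofs of Theorem \ref{thm1}, Theorem \ref{thm2} and Corollary \ref{cor}.

\section{Rewriting the equations}
Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $U=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, and let $\ord$ denote the smallest exponent of $q$. We use the valence formula in the following form. If $f\ne0$ is weakly holomorphic of weight $k$, the mean of $\ord(f|_k\gamma)$ over $\gamma\in\SL_2(\Z)$ is at most $k/12$, with equality exactly when $f$ has no zeros in $\HH$.

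For $x>0$ let $\Omega_x=\operatorname{erfc}(2\sqrt{\pi x\operatorname{Im}\tau})\,q^{-x}$. Let $\epsilon=(\epsilon_1,\epsilon_2)$ be the odd function on $\Z/5\Z$ with $\epsilon(2)=(1,0)$ and $\epsilon(4)=(0,1)$. Note that $\epsilon(3m)=\epsilon(m)^*$. Zwegers' construction \cite[Ch.~2]{ZwT}, applied to Choi's double sums \cite[(1.1), (1.2)]{Zw}, gives the completions
\[
\hat A=A+\sum_{m\ge1}(-1)^m\epsilon(m)\Omega_{m^2/5},\qquad
\hat B=B+\sum_{m\ge1\ \mathrm{odd}}\epsilon(m)\Omega_{m^2/40}.
\]
Their transformation laws were worked out by Moore \cite{Moore}. We need only that $\SL_2(\Z)$, acting in weight $1/2$, permutes the three spaces spanned by the components of
\begin{equation}\label{tr1}
\hat B(\tau),\qquad \hat A(\tau/2),\qquad \hat A((\tau+1)/2),
\end{equation}
with $S$ exchanging the first two and $T$ the last two. Since $\tau\mapsto-1/(2\tau)$ normalizes $\Gamma_0(2)$, the same holds for
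\begin{equation}\label{tr2}
\hat A(\tau),\qquad \hat B(\tau/2),\qquad \hat B((\tau+1)/2).
\end{equation}
The non-holomorphic Eichler integral of a nonzero cusp form is never modular. So a combination is modular exactly when the terms $\Omega_x$ in its completion cancel.

Write $z=\alpha\tau+\beta$ as $(a\tau+b)/d$, with coprime integers $a,b,d$ and $a,d>0$, and put $\deg z=ad$. A \emph{plane} is the span of the components of $\hat A(z)$ or of $\hat B(z/2)$. Its \emph{degree} is $\deg z$. Its \emph{codegree} is $\deg(2z)$ in the first case and $\deg(z/2)$ in the second.

\begin{lemma}\label{orbits}
The group $\SL_2(\Z)$ permutes the planes, preserving degree and codegree. A plane of degree $N$ is stable under $\Gamma(2N)$, and is conjugate to the plane of $\hat B(N\tau/2)$ or of $\hat B((N\tau+1)/2)$. For even $N$ there are thus two orbits: the \emph{short} planes, of codegree $N/2$, and the \emph{long} ones, of codegree $2N$.
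\end{lemma}
\begin{proof}
The planes of degree $N$ are those of $F(M\tau)$, with $F$ in \eqref{tr2} and $M$ a primitive integer matrix of determinant $N$. The planes of a given codegree arise in the same way from \eqref{tr1}. By elementary divisors we can move $M\tau$ to $N\tau$. If this gives $\hat A(N\tau)$, we apply $U^N$, which acts on $N\tau$ as $U\notin\Gamma_0(2)$.
\end{proof}

The shadow map is injective on each plane, and the shadows are unary theta series. So for $F$ in a plane, $\eta^9F$ has weight $5$ on a congruence subgroup. The rule
\[
F|\gamma=\eta^{-9}\cdot(\eta^9F)|_5\gamma
\]
therefore defines an action of $K=\prod_pK_p$, where $K_p=\SL_2(\Z_p)$. Let $K'=\prod_{p\ne5}K_p$. The component $T_p\in K_p$ of $T$ multiplies $q^x$ and $\Omega_{-x}$ by $e(y)$, where $y$ is the $p$-primary part of $x+3/8$ in $\Q/\Z$. Recall that the conjugates of $T_p^{p^k}$ topologically generate the congruence subgroup $K_p(p^k)$ if $p$ is odd or $k=0$.

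The span of $R_1,R_2$ is stable under $K$, and $T$ has eigenvalues $e(2/5),e(3/5)$ on it. Hence $K'$ acts trivially, and $K_5$ acts by an irreducible representation $\rho$ of $\SL_2(\F_5)$. Likewise a plane of degree $N$ prime to $5$ is a representation of $\SL_2(\F_5)$ in which $T_5$ has eigenvalues $e(\pm\alpha/5)$, with $\alpha\equiv\pm N$ read modulo $5$. It is isomorphic to $\rho$ if $N\equiv\pm2\pmod5$, and otherwise to the twist of $\rho$ by an outer automorphism.

For $N\equiv\pm2\pmod 5$, each plane of degree $N$ thus has a basis, unique up to a scalar, that transforms under $K_5$ like $R$. Its entries are multiples of the components of $\hat A(z)$ or $\hat B(z/2)$, in the order dictated by the exponents. Let $\M_N$ be the span of these vectors, $\Hol_N$ its subspace of holomorphic elements, and $\M=\sum_N\M_N$. The group $K'$ acts on these spaces, and conjugates of their elements will mean conjugates under $K'$.

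The holomorphic part of $\hat A(z)$ has no negative power of $q$. That of $\hat B(z/2)$ has just one, namely $q^{-\alpha/80}$. In an element $G$ of $\M$ this power sits in the first entry if $\alpha\equiv3\pmod5$, and in the second if $\alpha\equiv2\pmod5$. We denote its coefficient by $c_\alpha(G)$.

\begin{lemma}\label{torus}
For $u\in\prod_p\Z_p^\times$ with $u_5=1$, let $D_u=\operatorname{diag}(u^{-1},u)\in K'$, and let $\leg{\alpha}{u}$ be the value at $u$ of the character of $\Q(\sqrt\alpha)$.

\textup{(a)} There is a constant $\lambda(u)\ne0$ such that for all $\alpha$ and $\beta$
\[
\hat B\Bigl(\frac{\alpha\tau+\beta}2\Bigr)\Big|D_u=\lambda(u)\leg{\alpha}{u}\hat B\Bigl(\frac{\alpha\tau+u^2\beta}2\Bigr),
\]
where $u^2\beta$ is read in $\Q/80\Z$.

\textup{(b)} Fix $\alpha$, and suppose that all planes $\hat B((\alpha\tau+\beta)/2)$ occurring in $G\in\M$ have $\beta\in\Z[\frac12]$. If $c_\alpha(G|D_u)=0$ for all $u$, then no such plane occurs.
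\end{lemma}
\begin{proof}
(a) Take $\gamma\in\SL_2(\Z)$ very close to $D_u$, with lower row $(c,d)$ and $c>0$. We apply the transformation formula for theta series \cite[Prop.~2.1]{Sh} to $\eta$ and to the shadow of $\hat B(\tau/2)$. It shows that $\eta$ and $\hat B(\tau/2)$ are multiplied under $\gamma$ by $\leg cd(c\tau+d)^{1/2}$ times constants depending only on $u$. For rational $\beta'$ close to $u^2\beta$ we have $\alpha\cdot\gamma\tau+\beta=\gamma'(\alpha\tau+\beta')$. Here $\gamma'\in\SL_2(\Z)$ is again close to $D_u$, and has lower row $(c',d')=(c/\alpha,\,d-c\beta'/\alpha)$. Since $\leg{c'}{d'}=\leg{c'}{d}=\leg\alpha u\leg cd$, the formula follows.

(b) Choose the $\beta$ in $5\Z[\frac12]$ and distinct modulo $2$. By (a), $c_\alpha(G|D_u)$ is a nonzero multiple of $\sum_\beta x_\beta e(-u^2\beta/80)$, where $x_\beta$ is the coefficient of the term with $X$. Now $u_2^2=1+8k$ with $k\in\Z_2$ arbitrary, and the characters $k\mapsto e(-k\beta/10)$ are distinct. So all $x_\beta$ vanish.
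\end{proof}

If $\alpha$ is an integer and $\beta$ has denominator $d$, then $\deg z=\alpha d^2$. The two lemmas therefore show:
\begin{equation}\label{top}
\text{if $N$ is the largest degree in $G\in\M$, then $c_N\ne0$ for some conjugate of $G$.}
\end{equation}
In particular, the vectors belonging to different planes are linearly independent.

\begin{lemma}\label{prime}
Let $p=3$ or $13$. Then $\Hol_p$ is a direct sum of three spaces of dimension $(p+1)/2$, which are permuted like \eqref{tr2}. Up to multiplying all second entries by one constant $\kappa\neq0$, the first space has the basis
\[
Z_pA\qquad\text{and}\qquad A[n\equiv t\bmod p](\tau/p)\quad\text{for }\leg{-t}p=-1.
\]
The same holds for the second space, with $B$ in place of $A$, with $\tau/2$ in place of $\tau$, and with its own constant $\kappa$.
\end{lemma}
\begin{proof}
Each $F$ in \eqref{tr2} gives a family of $p+1$ planes, those of $F(p\tau)$ and $F((\tau+2j)/p)$. The matrices involved are congruent to $1$ modulo $2$, so the families are permuted like \eqref{tr2}. The terms $\Omega_{m^2/(80p)}$ have $4\mid m$ in the first family and $m$ odd in the others. Hence the part of an element of $\Hol_p$ in the first family is holomorphic. By symmetry, so are the other two parts.

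The first entries in the first family are the completions of $A_1[\mu](\tau/p)+cA_2(p\tau)$, with $\mu$ a function modulo $p$. As $\epsilon(pm)=\epsilon(m)^*$, the terms $\Omega_x$ cancel exactly when $\mu(-m^2)=0$ for $p\nmid m$ and $c=-\mu(0)$. Let $(\hat A_1,\kappa\hat A_2)(\tau/p)$ be the vector in $\M_p$ belonging to $\hat A(\tau/p)$. Its $T_p$-eigencomponents lie in $\M_p$, and together with holomorphy this determines the second entries. The argument for $B$ is the same.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
For vectors $u,v$ let $[u,v]=u_1v_2-u_2v_1$. The short planes of degree $8$ are the twelve planes of
\begin{equation}\label{twelve}
\hat A\Bigl(\frac{\tau+j}8\Bigr)\quad(0\le j\le7),\qquad
\hat A\Bigl(\frac\tau2\pm\frac14\Bigr),\qquad
\hat A\Bigl(2\tau+\frac12\Bigr),\qquad \hat B(4\tau).
\end{equation}
Let $\Hol_8^s$ be the part of $\Hol_8$ supported on them.

\begin{lemma}\label{prop}
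Every element of $\Hol_{13}$ or $\Hol_8^s$ has the form $gR$, with $g$ a modular function holomorphic on $\HH$.
\end{lemma}
\begin{proof}
Let $G$ be such an element. As $R_1$ has no zeros, it suffices to show that the weight one form $[G,R]$ vanishes. Its conjugates are constant multiples of $[G',R]$, with $G'$ conjugate to $G$. Recall that $R_1,R_2$ have orders $1/40$ and $9/40$.

In $\Hol_8^s$ the two entries have orders at least $-1/10$ and $1/10$. So $\ord[G',R]\ge1/8>1/12$ for all $G'$, and the valence formula gives $[G,R]=0$.

For $\Hol_{13}$ we may assume that $G$ lies in one of the spaces of Lemma \ref{prime}. In the first space the entries have orders at least $6/65$ and $19/65$, because $1,4,9,14$ and $-1$ are nonzero squares modulo $13$. In the other two the orders are at least $-13/80$ and $3/80$. The mean of $\ord[G',R]$ is thus at least $\frac13\cdot\frac{33}{104}+\frac23\cdot\frac1{16}>\frac1{12}$.
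\end{proof}

\begin{proof}[Proof of \eqref{i3}]
Since $(\omega^k-\omega^{2k})/(\omega-\omega^2)=\leg k3$, Ramanujan's first four identities \cite[(1.3)]{Zw} say that
\[
W_3A-3Z_3A=\frac{2\eta_2\,\theta_0(\tau/3)}{\eta_1\,\theta_0(\tau)}R(\tau),\qquad
W_3B-3Z_3B=\frac{2\eta_1\,\theta_1(\tau/3)}{\eta_2\,\theta_1(\tau)}R(2\tau).
\]
We insert the classical $3$-dissections
\[
\frac{\eta_2}{\eta_1}\theta_0(\tau/3)=\theta_1(\tau/3)-3\theta_1(3\tau),\qquad
\frac{2\eta_1}{\eta_2}\theta_1(\tau/3)=3\theta_0(3\tau)-\theta_0(\tau/3).
\]
The terms with $3$-integral exponents give
\begin{equation}\label{z3}
Z_3A=\frac{2\theta_1(3\tau)}{\theta_0(\tau)}R(\tau),\qquad
Z_3B=-\frac{\theta_0(3\tau)}{\theta_1(\tau)}R(2\tau),
\end{equation}
and \eqref{i3} follows. The steps can be reversed.
\end{proof}

\begin{proof}[Proof of \eqref{i13}]
Write the first space of Lemma \ref{prime}, for $p=13$, as $V\cdot R$. Then $V$ is stable under $\Gamma_0(2)$, and the second space is $(V|S)\cdot R$. Both constants $\kappa$ equal $1$, since $\phi_1=\psi_4=2$ and $\chi_1=X_6=1$.

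The basis elements of $V$ begin with $\phi_kq^{i/104}$, where $i=8k-1$. Those of $V|S$ begin with $-q^{-3/16}$, which comes from $Z_{13}B$, and with $\chi_kq^{j/26-3/16}$, where $j=k+4$. The values are as follows, with $i=39$ coming from $Z_{13}A$.
\begin{equation}\label{table}
\begin{array}{c|ccccccc}
i&7&15&31&39&47&63&71\\\hline
\phi_k&2&2&4&4&6&8&10\\
r_1(i)&2&2&4&2&6&8&10
\end{array}
\qquad
\begin{array}{c|cccccc}
j&5&6&7&8&11&15\\\hline
\chi_k&1&-1&1&-2&2&3\\
r_0(j)&2&2&2&4&4&6
\end{array}
\end{equation}
Here $r_0$ and $r_1$ count representations by $Q$ in the ranges of summation of $\Theta_0$ and $\Theta_1$. They are read off from
\[
5Q=(5x+2y+z)^2+13(2y^2+2yz+3z^2).
\]
This also shows that $Q$ takes seven values modulo $13$. The smallest values of $Q$ in these classes are the listed $i$ for $\Theta_1$, and $0$ and the listed $j$ for $\Theta_0$.

The lattice $\Z^3$ with norm $Q/13$ is the dual $\Lambda^*$ of the lattice $\Lambda$ with Gram matrix $\left(\begin{smallmatrix}3&-1&0\\-1&3&-1\\0&-1&2\end{smallmatrix}\right)$. The first basis vector of $\Lambda$ is characteristic, and $Q\bmod13$ determines a class in $\Lambda^*/\Lambda\cong\Z/13\Z$ up to sign. Split each of $\Theta_1(\tau)$, $\Theta_0(\tau/2)$, $\Theta_0((\tau+1)/2)$ into seven parts according to $Q\bmod 13$. By Poisson summation, the three spans are permuted in weight $3/2$ like \eqref{tr2}. So are the lines spanned by the cubes of $\theta_0(\tau)$, $\theta_1(\tau/2)$, $\theta_1((\tau+1)/2)$. Hence the parts of $\Theta_1/\theta_0^3$ span a $\Gamma_0(2)$-stable space $V'$, and the parts of $\Theta_0(\tau/2)/\theta_1(\tau/2)^3$ span $V'|S$.

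We claim that $V=V'$. The function $h=(\eta_1/\eta_2)^9$ transforms by a character of $\Gamma_0(2)$, with $\ord h=-3/8$ and $\ord(h|S)=3/16$. The exponents in $hV$ and $hV'$ lie in $\frac1{13}\Z$, and after applying $S$ in $\frac1{26}\Z$. So $T^{13}$, $U^{26}$ and $-1$ act trivially. Since $T$ and $U^2$ generate $\Gamma_0(2)$, these two congruence representations factor through $\operatorname{PSL}_2(\F_{13})$. The only nontrivial irreducible representations of this group of dimension at most $7$ are the two even Weil representations. They have dimension $7$ and are distinguished by the eigenvalues of $T$. By \eqref{table} there is therefore a $\Gamma_0(2)$-isomorphism $\iota\colon V\to V'$.

In both spaces the coefficient of $q^{-3/16}$ in $g|S$ is nonzero on exactly one eigenline of $U^2$, with the same eigenvalue. We scale $\iota$ so that it preserves this coefficient. All other exponents in $g$ and $g|S$ are positive. So $g-\iota g$ vanishes at every cusp and is zero, which proves the claim.

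The basis elements of $V$ and $V|S$ are separated by their exponents modulo $\frac12\Z$. Each is thus a multiple of the corresponding theta quotient, and \eqref{table} gives the multiples. This is \eqref{i13}.
\end{proof}

\begin{proof}[Proof of \eqref{i4} and \eqref{i8}]
Write $\Hol_8^s=V_8\cdot R$. The non-holomorphic parts of the first entries belonging to \eqref{twelve} span the three-dimensional space of the series $\sum_m\mu(m^2)\epsilon_1(m)\Omega_{m^2/40}$, with $\mu$ a function modulo $8$. So $\dim V_8=9$.

After division by $R_1$, the twelve first entries span a space on which $T$ has eigenvalues $e(k/8)$, with $k=0,1,\dots,7$ and $3,3,7,7$. The non-holomorphic parts account for $k=3,6,7$. This leaves
\[
k=0,1,2,3,3,4,5,7,7
\]
for $V_8$. All elements of $V_8$ have order at least $-1/8$.

Let $t_2=2\theta_1(\tau)$, $t_3=\theta_0((\tau+1)/2)$ and $t_4=\theta_0(\tau/2)$ be the Jacobi theta constants. Ramanujan's sixth identity \cite{Choi3,Mo1}, with $q$ replaced by $iq^{1/2}$, is
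\[
\psi(iq^{1/2})+iq^{1/2}\phi(-q^2)+X(q^4)=q^{1/10}\,\frac{(1+i)t_3+(1-i)t_4}{t_2}\,R_1 .
\]
Taking $T$-eigencomponents and conjugates, we see that $V_8$ contains the six quotients $t_a/t_b$ with $a\ne b$. They account for $k=0,1,3,4,5,7$.

An $\SL_2(\Z)$-stable complement then has a basis with orders at least $-1/8$, $1/4$, $3/8$. Its Wronskian has weight $6$ and order at least $1/2$. So it has no zeros, and the three bounds are attained. The complement is therefore the solution space of an equation $\partial^3g+aE_4\partial g+bE_6g=0$, where $\partial$ is the Serre derivative and $a,b$ are determined by the three orders (see \cite{Ma}). The conjugates of $g_8$ span a three-dimensional space with the same orders, so they span this complement.

For $k=0,1,2,4,5$ the eigenspace in $V_8$ is a line. It comes from the vector $A[n\equiv5k+1\bmod 8](\tau/8)$, which lies in $\Hol_8^s$: its completion is holomorphic, and its second entry needs no rescaling because $\phi_0=\psi_2=1$. The leading coefficients are $\phi_k=1,2,2,4,4$. Comparing with $g_8=q^{1/4}+\cdots$ and
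\[
g_4=(t_2+t_3)/t_4=1+2q^{1/8}+4q^{1/2}+4q^{5/8}+\cdots
\]
gives both identities.
\end{proof}

\begin{proof}[Proof of \eqref{i9} and \eqref{i12}]
Five of Ramanujan's forty identities for the Rogers--Ramanujan functions \cite[\S3]{forty} read, in our notation,
\begin{gather*}
[R(6\tau),R(\tau)]=\theta_0(\tau)\theta_1(3\tau),\qquad
[R^*(2\tau),R(3\tau)]=\theta_0(3\tau)\theta_1(\tau),\\
[R^*(\tau),R(9\tau)]=\eta_3^2,\qquad
[R^*(\tau),R(4\tau)]=\frac{\eta_2^4}{\eta_1\eta_4},\qquad
[R(8\tau),R(3\tau)]=\frac{\eta_1\eta_4\eta_6\eta_{24}}{\eta_2\eta_{12}}.
\end{gather*}
Note that $[u^*,v]=[v^*,u]$ and $[u^*,v^*]=[u,v]$. By definition
\[
W_9F=(Z_3F)(\tau/3)+(W_3F)^*(3\tau),
\]
and the left side of \eqref{i12} is $(W_3A)^*(3\tau)-2A^*[n\equiv1,2\bmod4]$. By \eqref{i3}, \eqref{z3} and \eqref{i4}, each of the three left sides has the form
\[
C\Bigl(\frac u{[u,w]}-\frac v{[v,w]}\Bigr)=\frac{C\,[v,u]}{[u,w][v,w]}\,w,
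\]
with the following data.
\[
\begin{array}{c|cccc}
&u&v&w&C\\\hline
W_9A&R^*(3\tau)&R(\tau/3)&R(2\tau)&2\theta_1^2\\
W_9B^*&R(6\tau)&R^*(2\tau/3)&R(\tau)&\theta_0^2\\
\eqref{i12}&R^*(3\tau)&R^*(8\tau)&R(2\tau)&2\theta_1^2
\end{array}
\]
Inserting the values of the brackets gives the stated products.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
The first of two lemmas deals with the prime $5$.

\begin{lemma}\label{split}
A modular combination splits into modular subsums, each of which becomes prime to $5$ after a substitution $\tau\mapsto a\tau+b$.
\end{lemma}
\begin{proof}
The exponents in a completed term $F(\alpha(\tau+t))$ lie in one set $C=x_0(1+5\Z_5)$, and two such sets are equal or disjoint. Its non-holomorphic exponents lie in one rational square class. So we may assume that all terms share $C$ and the square class. After rescaling $\tau$, all $\alpha$ are $5$-adic units and $C$ is a coset of $\Z_5$.

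Write the non-holomorphic exponents as $-\nu y^2\in C$, with $\nu$ fixed and $y$ a positive integer prime to $5$. The coefficient of $\Omega_{\nu y^2}$ in a term is $P(y)e_5(-t\nu y^2)$. Here $e_5$ is the standard character of $\Q_5/\Z_5$, and the functions $P$ have a common period $5n$ with $5\nmid n$. As $y$ runs through a class modulo $5n$, the numbers $-\nu y^2$ are dense in $C$. By independence of characters, the cancellation takes place within each class of $t$ modulo $\Z_5$. A translation of $\tau$ moves a given class to $0$.
\end{proof}

The quotient $r=R_2/R_1=q^{1/5}(1-q+\cdots)$ is the Rogers--Ramanujan continued fraction. By Klein's theory (see \cite{Duke}), it is the universal covering of the complement in $\mathbb P^1(\C)$ of twelve points: $0$, $\infty$ and the roots of $x^{10}+11x^5-1$. The group $\SL_2(\F_5)$ acts on $r$ through the icosahedral group, which is transitive on these points and contains $r\mapsto-1/r$. The $j$-invariant is an invariant rational function of $r$. The next lemma uses the classical device of playing Schwarz's lemma against integrality.

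\begin{lemma}\label{rigid}
Let $f=cq^s+\cdots$, with $c\ne0$ and $s>0$, be a modular function on $\Gamma(n)$ that omits the twelve values on $\HH$. Then $f=r(5s\tau+b)$ with $b\in\Q$.
\end{lemma}
\begin{proof}
Write $f=r\circ h$ with $h\colon\HH\to\HH$ holomorphic. We can choose $h$ so that, for large $\operatorname{Im}\tau$, the function $e(h/5)$ is a power series $f+O(f^2)$ in $f$. Then $e(h/5)=cq^s+\cdots$ is a holomorphic function of $q^{1/n}$ on the unit disc, bounded by $1$. Schwarz's lemma gives $|c|\le1$, with equality only if $h=5s\tau+b$ and $e(b/5)=c$.

Let $\xi$ be a root of $x^{10}+11x^5-1$. Then $1-f/\xi$ is a modular unit with leading coefficient $1$. A power of it is a constant times a product of Siegel functions \cite[Ch.~2]{KL}, and so has coefficients that are cyclotomic integers. The coefficients of $1-f/\xi$ then lie in a cyclotomic field and have bounded denominators. By Gauss's lemma they are integral. So $c$ is an algebraic integer.

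The Galois conjugates of $f$ satisfy the same hypothesis, since it says that $f(f^{10}+11f^5-1)$ is invertible among the weakly holomorphic modular functions. All conjugates of $c$ thus have absolute value at most $1$. By Kronecker's theorem $c$ is a root of unity.
\end{proof}

\begin{proof}[Proof of part \textup{(i)}]
Let $\G'$ be the space of holomorphic $g$ with $gR\in\M$. It is stable under $\SL_2(\Z)$.

Suppose that $g$ has level prime to $5$ and that $gR_1$ is a combination. A plane of degree $N$ is conjugate to that of $F(\tau/N)$, with $F$ in \eqref{tr2}. If $5\mid N$, all exponents there have denominator divisible by $25$, so averaging over $K_5(5)$ kills the plane. Projecting to the $\rho$-isotypic part therefore shows that $g\in\G'$. In particular $\G\subset\G'$, by Theorem \ref{thm1}. It remains to prove that $\G=\G'$ and to find the dimension.

Let $G=(G_1,G_2)=gR\in\M$, with all degrees at most $N$. Then $\ord G_1\ge-N/80$ and $G_2=rG_1$. Hence, for $G$ and all its conjugates,
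\begin{equation}\label{poles}
\begin{aligned}
c_\alpha&=0&&\text{if }\alpha\equiv2\pmod5\text{ and }\alpha>N-16,\\
c_{N-16}&=c_N&&\text{if }N\equiv3\pmod5\text{ and }N>16.
\end{aligned}
\end{equation}

\emph{Step 1: all degrees are at most $18$.} Let $N$ be the largest degree. By \eqref{top} we may assume $c_N(G)\ne0$, and then $N\equiv3\pmod5$ by \eqref{poles}. Suppose that $N\ge23$. Since $4(N-16)>N$, the planes with $\alpha=N$ or $\alpha=N-16$ have integral $\beta$. Lemma \ref{torus}(a) and \eqref{poles} give
\[
\leg Nu=\leg{N-16}u\qquad\text{whenever }u_2=u_5=1.
\]
So $N(N-16)$, which is prime to $5$, is a square or twice a square. It is $1$ modulo $5$, hence a square. But $(N-8)^2-64$ is a square for $N\ge23$ only if $N=25$, a contradiction.

We now use \eqref{poles} with $N=18$. It gives $c_2=c_{18}$, and $c_\alpha=0$ for $\alpha=7,12,17,\frac92$. The plane of $\hat B(9\tau/4)$ is long of degree $18$. So by Lemmas \ref{orbits} and \ref{torus}(b), no plane of degree $7$, $12$ or $17$ occurs in $G$, and no long plane of degree $18$.

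\emph{Step 2: elements without degree $18$.} For these, $c_2=c_{18}=0$ for all conjugates. Lemma \ref{torus}(b) excludes the planes of $\hat B(\tau)$, $\hat B(\tau+\frac12)$ and $\hat B(\tau+\frac14)$. It thereby excludes all planes of degree $2$ and all long planes of degree $8$. The remaining parts, of degree $3$, $8$ and $13$, have their non-holomorphic exponents in different square classes. Hence
\[
G\in\Hol_3\oplus\Hol_8^s\oplus\Hol_{13}.
\]
This space has dimension $6+9+21=36$. By Lemma \ref{prime} and Section 3, it is spanned by the conjugates of $g_3R$, $g_4R$, $g_8R$ and $g_{13}R$.

\emph{Step 3: the part of degree $18$.} The $36$ short planes of degree $18$ are those of $F(z)$, with $F$ in \eqref{tr1} and $\deg z=9$. The twelve classes of $z$ form the set $\mathbb P^1(\Z/9\Z)$. Reduction modulo $3$ divides the planes into four blocks, each stable under $K_3(3)$. The block with $z\in\{9\tau,\tau\pm\frac13\}$ has $3$-integral exponents, so $T_3$ acts trivially on it.

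We claim that $G$ is fixed by $K_3(3)$. This group acts trivially in degrees below $18$, and in degree $18$ through the abelian quotient $K_3(3)/K_3(9)\cong\mathfrak{sl}_2(\F_3)$. A character that occurs in a block is fixed by the conjugate of $T_3$ that acts trivially on that block. Two such conjugates, for different blocks, generate $\SL_2(\F_3)$, which fixes no nontrivial character. So the component $H$ of $G$ for a nontrivial character lies in a single block.

This component belongs to $\G'\cdot R$. If it is nonzero, we may assume $c_{18}(H)\ne0$ by \eqref{top}, so that its block is the one above. In that block, $q^{-1/40}$ and $\Omega_{1/40}$ come only from $\hat B(\tau\pm\frac13)$, where they appear in the form $q^{-1/40}-\Omega_{1/40}$. As $H$ is holomorphic, $c_2(H)=0$. This contradicts $c_2=c_{18}$ and proves the claim.

Each orbit of $K_3(3)$ on the $36$ planes has at least three elements, and supports at most one invariant vector up to scalars. By \eqref{i12}, the part of degree $18$ of $g_{12}R$ is supported on exactly three planes, those of $\hat A(9\tau/2)$ and $\hat A(\tau/2\pm1/3)$. Since $K'$ is transitive on the $36$ planes, there are twelve orbits, and the conjugates of $g_{12}R$ give all possible parts of degree $18$. With Step 2 we obtain $\G'=\G$ and $\dim\G=36+12=48$.
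\end{proof}

The proof also shows that only the degrees $3$, $8$, $13$ and $18$ occur in $\G\cdot R$.

\begin{proof}[Proof of part \textup{(ii)}]
By Lemma \ref{split} we may assume that $G$ is prime to $5$. Its completed terms are eigenvectors of $T_5$ with one eigenvalue, so their planes are isomorphic representations of $K_5$. Hence $G$ generates a two-dimensional representation, which is $\rho$ or its twist.

The conjugates of $G$ have no zeros, and they span twelve lines corresponding to the twelve points above. So the representation has a basis $G_1,G_2$ of $T_5$-eigenvectors, one of them a multiple of $G$, such that $f=G_2/G_1$ omits the twelve values and $K_5$ acts on $f$ through the icosahedral group. The orders of $G_1$ and $G_2$ differ. Replacing $f$ by $-1/f$ if necessary, we get $f=r(a\tau+b)$ from Lemma \ref{rigid}.

The function $j(a\tau+b)$ is then fixed by $K_5$. Its stabilizer in $\SL_2(\Z)$ is conjugate to $\Gamma_0(\deg(a\tau+b))$, so this degree is prime to $5$. The inverse substitution thus normalizes $K_5$. After making it, the span of $G_1,G_2$ is still $K_5$-stable, and $(G_1,G_2)=gR$ for a modular function $g$. For $k\in K_5$ the function $(g|k)/g$ multiplies the span of $R_1,R_2$ into itself, so it is constant. Since $K_5$ is perfect, $g$ is fixed by $K_5$. By part (i), $g\in\G$.

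Finally, the elements of $\G$ are functions on one modular curve, with poles of bounded order. Those without zeros in $\HH$ have divisors of degree zero supported at the cusps, and only finitely many such divisors satisfy the bound.
\end{proof}

\section{Proof of Corollary \ref{cor}}
Let $G$ be a product of the given shape. A single term is not modular, so $G$ has at least two terms. For $p=5$ the proof of Lemma \ref{split} separates all the terms, so this case does not occur. Let $p\ge7$. The same proof shows that $G$ is prime to $5$, since otherwise the term $cF'(p\tau)$ would split off.

After the substitution of Theorem \ref{thm2}, all terms have degree $3$, $8$, $13$ or $18$. The arguments of two different terms are related by a substitution of degree $p^2$, so $p$ divides the product of their degrees. Hence $p=13$. By Lemmas \ref{prime} and \ref{prop} it remains to show that every nonzero $g$ in the space $V$ of Section 3 has a zero in $\HH$.

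The group $K_{13}$ acts on $V$ by an even Weil representation. For $k\in\SL_2(\F_{13})$ we may thus identify $g|k$ with an even function $f_k$ on $\F_{13}$. Up to scalars, upper triangular matrices act by dilations and by multiplication with $e(bx^2/13)$, and $S$ acts by the Fourier transform. The eigenlines of $T_{13}$ correspond to the classes $\pm x$, and \eqref{table} attaches numbers $i$ and $j$ to each of them. For $x=0$ these are $i=39$ and $j=0$. On the other six classes,
\[
i\ \text{takes the values}\ 7,15,31,47,63,71,\qquad j\ \text{takes the values}\ 5,6,7,8,11,15.
\]
Let $i_k$ and $j_k$ be the minima over the support of $f_k$, and let $\sigma$ be the mean of $i_k+8j_k$. The two cusps of $\Gamma_0(2)$ have widths $1$ and $2$, so the mean order of the conjugates of $g$ is $(\sigma-39)/312$. By the valence formula it suffices to show that $\sigma<39$.

Divide $\SL_2(\F_{13})$ into the $14$ left cosets of the upper triangular subgroup. On a coset, the number $s$ of classes $\pm x\ne0$ in the support of $f_k$ is constant, and each class lies in the support with frequency $s/6$. Call the coset \emph{special} if $f_k(0)=0$ on it, and let $n$ be the number of special cosets.

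By Tao's uncertainty principle \cite{Tao}, the supports of a nonzero function on $\F_{13}$ and of its Fourier transform have at least $14$ elements together. So $s\ge3$ on all cosets but at most one. Further, take $k$ in a special coset. The values at $0$ on the other cosets are nonzero multiples of $\sum_xf_k(x)e(bx^2/13)$, for $b\in\F_{13}$. By the same principle at most $s-1$ of them vanish. So $n\le s\le6$ on every special coset.

On a coset that is not special, $j_k=0$ and $i_k\le39$, and the mean of $i_k$ is at most $(7+39)/2=23$ if $s\ge3$. Adding the first list above to eight times the second gives
\[
(m_1,\dots,m_6)=(47,63,87,111,151,191).
\]
On a special coset, $i_k$ and $j_k$ each equal the first entry of their list with frequency at least $n/6$, and never exceed entry number $7-n$. Therefore
\[
14\sigma\le\frac n6\bigl(47n+(6-n)m_{7-n}\bigr)+23(14-n)+16,
\]
where the first term is absent for $n=0$. For $n=0,\dots,6$ the right side is at most $338$, $482$, $525$, $506$, $488$, $472$, $482$. These are all less than $546=14\cdot39$, so $g$ has a zero. \qed

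\end{document}
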